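\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\se}{\mathsf e}
\newcommand{\sw}{\mathsf w}
\newcommand{\sk}{\mathsf k}
\newcommand{\sC}{\mathsf C}
\newcommand{\ee}{{\rm e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

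\begin{document}

\title{Sharp Structural Stability of Supersonic Contact Discontinuities\\ in Three-Dimensional Steady Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the downstream continuation of a supersonic contact discontinuity in a three-dimensional steady compressible flow with a general equation of state. For data of any size in $H^{m+1}$, $m\ge4$, satisfying a pointwise stability condition on the initial curve, we prove that there is a unique local solution in $H^m$. The loss of one derivative cannot be reduced, and the stability condition describes the largest open set of states on which the result holds. In particular, the problem is ill-posed at generic states where two real roots of the Lopatinskii determinant cross. The solution is obtained from a fixed point problem on the discontinuity surface, without a Nash--Moser iteration.
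\end{abstract}

\tableofcontents

\section{Introduction}

The steady motion of an inviscid compressible gas in $\R^3$ obeys
\begin{equation}\label{euler}
\rho\,\bu\cdot\nabla\bu+\nabla p=0,\qquad K^{-1}\bu\cdot\nabla p+\operatorname{div}\bu=0,\qquad \bu\cdot\nabla S=0 .
\end{equation}
Here $\bu=(u,v,w)$ is the velocity, $p$ the pressure and $S$ the entropy. The density $\rho(p,S)>0$ is a smooth function with $\pd_p\rho=c^{-2}>0$, and $K=\rho c^2$. Isentropic flow is the case of constant $S$. Where $u>c$, \eqref{euler} is a symmetric hyperbolic system for $U=(\bu,p,S)$, in which $x$ plays the role of time.

Compressible vortex sheets are at best weakly stable. For unsteady flows in the plane, Miles \cite{Miles} found the stable supersonic range, and Artola and Majda \cite{AM} showed that sound waves are amplified at three angles of incidence. Coulombel and Secchi \cite{CS1,CS2} proved linear estimates with loss of derivatives and then nonlinear stability, by a Nash--Moser scheme. Their theory was extended to nonisentropic flows by Morando, Trebeschi and Wang \cite{MTW}, and to relativistic flows by Chen, Secchi and Wang \cite{CSW}. In \cite{MTW} the states with a double root of the Lopatinskii determinant are left open. A recent account, with a formal analysis of the amplification, is given by Li and Xu \cite{LX}.

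For three-dimensional steady isentropic flows, Wang and Yu obtained linear stability conditions in \cite{WY1} and proved nonlinear stability in \cite{WY2}. Their theorem takes a small perturbation of a planar discontinuity in $H^{s-1/2}$, $s>27/2$, and gives a solution in $H^{s-7}$. To our knowledge it is the strongest result available for this problem.

The aim of this paper is to determine the exact loss of regularity and the exact range of stable states. We show that data in $H^{m+1}$ give a solution in $H^m$ for every integer $m\ge4$. The data may be large and nonisentropic, and one of the three stability conditions of \cite{WY2} is removed. We then show that neither the loss nor the remaining conditions can be improved. We do not claim that the threshold $m\ge4$ is optimal.

The idea is as follows. Only waves that travel towards the discontinuity at a critical angle are amplified. These waves keep the regularity of the data, because the nonlinear terms that could generate them are one derivative smoother than the solution. Paralinearization as a substitute for the Nash--Moser method goes back to H\"ormander \cite{Hor}; see also Alazard and Shao \cite{AS}. Our reduction to the boundary is in the spirit of \cite{AlMe} and of the front equation in \cite{MST}. We also use the vorticity argument of \cite{CS2,WY2}, multipliers of Kreiss type \cite{Kreiss}, Taylor's decoupling \cite{Taylor}, and the positive commutator proof of propagation of regularity \cite{Bony}. For linear weakly stable problems, the optimality of a loss of one derivative was shown by Coulombel and Gu\`es \cite{CG}. The instability at multiple roots is a failure of a Levi condition, as in \cite{IP}.

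Section 2 formulates the problem and states the results. Section 3 contains the linear estimates. In Section 4 we set up the iteration scheme, and in Section 5 we obtain its fixed point and prove the main theorem. Section 6 proves the two sharpness results.

\section{Formulation of Problems and Main Results}

A contact discontinuity consists of a surface $\Gamma$, called the sheet, and solutions $U_\pm$ of \eqref{euler} on its two sides $\Omega_\pm$, such that $\bu_\pm$ are tangent to $\Gamma$ and $p_+=p_-$ on $\Gamma$. A \emph{planar state} is one with $\Gamma$ a plane, $U_\pm$ constant and $u_\pm>c_\pm$. We consider the following problem.
\begin{enumerate}
\item[(FBP)] Given a curve $\Gamma_0\subset\{x=0\}$ and data $U_{0,\pm}$ on its two sides, find a contact discontinuity in $\{0<x<X\}$ that takes these values at $x=0$.
\end{enumerate}

Near a point of $\Gamma_0$ choose linear coordinates $(x,y,z)$, with $x$ unchanged and $|\nabla y|=1$, in which the sheet is a graph $y=\phi(x,z)$. They need not be orthogonal. Put $\nabla'=(\nabla x)\pd_x+(\nabla z)\pd_z$, and take $\pm(y-\phi)$ as the new variable $y$ on the side $\pm$. In \eqref{euler}, $\nabla$ is then replaced by
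\begin{equation}\label{frame}
\cG=\nabla'+N\pd_y,\qquad N=\pm(\nabla y-\nabla'\phi),
\end{equation}
where $\nabla y$ is the gradient of the original linear coordinate. The boundary conditions become
\begin{equation}\label{bc}
\mu_\pm:=\bu_\pm\cdot N_\pm=0,\qquad p_+=p_-\qquad\text{on }\{y=0\}.
\end{equation}
The equations and the condition $\mu_+=0$ determine all $x$-derivatives of $U_\pm$ and $\phi$ at $x=0$ recursively. The data are \emph{compatible up to order $m$} if $\pd_x^j\mu_-=\pd_x^j(p_+-p_-)=0$ on $\Gamma_0$ for $j\le m$. This does not depend on the coordinates. Compatible data define a planar state at each point of $\Gamma_0$.

For a planar state, let $I$ be the arc of unit vectors $\bn$ in the plane of the sheet with $\bu_+\cdot\bn>c_+$ and $\bu_-\cdot\bn<-c_-$. Set $a_\pm=|\bu_\pm\cdot\bn|/c_\pm$ and $G(a)=a^2/\sqrt{a^2-1}$. The stability condition is
\begin{enumerate}
\item[(S)] $K_+G(a_+)-K_-G(a_-)$ has exactly three zeros on $I$, and they are simple.
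\end{enumerate}

For isentropic and for polytropic gases $K_+=K_-$, and (S) is explicit. Since $G^{-2}=a^{-2}-a^{-4}$, the zeros are given by $a_+=a_-$ and by $a_+^{-2}+a_-^{-2}=1$. On the arc $I'$ where $\bu_+\cdot\bn>0>\bu_-\cdot\bn$, the function $a_+^{-2}+a_-^{-2}$ is strictly convex in the angle and exceeds $1$ off $I$. The ratio $a_+/a_-$ has nonzero derivative there. Hence, with $\mathbf M_\pm=\bu_\pm/c_\pm$, (S) is equivalent to
\begin{equation}\label{explicit}
\min_{I'}\,(a_+^{-2}+a_-^{-2})<1,\qquad |\mathbf M_+\times\mathbf M_-|^2\ne2|\mathbf M_++\mathbf M_-|^2 .
\end{equation}
These are the second and third stability conditions of \cite{WY2}. The first one there, which includes $c^2/u_+^2+c^2/u_-^2<1$, is not needed. For example, $\bu_\pm=c\,(1.1,0,\pm2)$ violates it and satisfies \eqref{explicit}.

To compare two solutions $U,U'$ in a bounded region, let $\mathsf d(U,U')$ be the sum of the $H^1$ norms of $U_\pm-U'_\pm$ on $\Omega_\pm\cap\Omega'_\pm$ and of $\phi-\phi'$ in a finite atlas. For solutions bounded in $H^4\subset W^{2,\infty}$, with sheets bounded in $H^5$, this is equivalent to the $H^1$ distance after flattening.

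\begin{theorem}\label{main}
Let $m\ge4$ be an integer and let $\bar U_\pm$ be constants. Let $\Gamma_0$ be either a simple closed curve of class $H^{m+3/2}$, or the graph of a function $\psi_0\in H^{m+3/2}(\R)$. In the second case assume that $\bar U_\pm$ is a planar state on $\{y=0\}$ satisfying {\rm(S)}. Suppose that $U_{0,\pm}-\bar U_\pm\in H^{m+1}$, that $U_{0,\pm}$ takes values in a compact subset of $\{u>c\}$, that the data are compatible up to order $m$, and that {\rm(S)} holds at every point of $\Gamma_0$.

Then for some $X>0$ the problem {\rm(FBP)} has a unique solution with $U_\pm-\bar U_\pm\in H^m(\Omega_\pm)$ and a sheet of class $H^{m+1}$. In the second case the sheet is the graph of a function $\psi\in H^{m+1}((0,X)\times\R)$. Moreover:
\begin{enumerate}
\item[\rm(i)] In the second case, if $\varepsilon=\|U_0-\bar U\|_{H^{m+1}}+\|\psi_0\|_{H^{m+3/2}}$ is small, then $X=X_0$ depends only on $\bar U$ and $m$, and $\|U-\bar U\|_{H^m}+\|\psi\|_{H^{m+1}}\le C\varepsilon$.
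\item[\rm(ii)] Let $\vartheta<1$. For $X$ small, all compatible data $U_0'$ with the same curve and close to $U_0$ in $H^{m+1}$ have uniformly bounded solutions on $(0,X)$, and $\mathsf d(U,U')\le C\|U_0-U'_0\|_{H^3}^{\vartheta}$ in each bounded region.
\end{enumerate}
\end{theorem}

For an integer $s$ and the data of \cite{WY2}, this gives a solution in $H^{s-2}$ instead of $H^{s-7}$. The next result shows that the loss is optimal.

\begin{theorem}\label{loss}
Let $\bar U$ be a planar state on $\{y=0\}$ satisfying {\rm(S)}, let $m\ge4$, and take $\psi_0=0$.
\begin{enumerate}
\item[\rm(a)] For every $r>m$ and $0<X\le X_0$, the ratio $\|U-\bar U\|_{H^r}/\|U_0-\bar U\|_{H^{m+1}}$ is unbounded on arbitrarily small smooth perturbations supported in $\{0<y<1,\ |z|<1\}$.
\item[\rm(b)] There are compatible data, arbitrarily close to $\bar U$ in $H^{m+1}$, for which $U-\bar U\notin H^r$ for all $r>m$ and all $X>0$.
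\end{enumerate}
\end{theorem}

In cylindrical coordinates $(x,r,\theta)$, a \emph{swirling jet} is a solution with sheet $\{r=1\}$, constant entropies $S_\pm$, and
\begin{equation}\label{jet}
\bu_\pm=u_\pm\mathbf e_x+w_\pm(r)\mathbf e_\theta,\qquad \pd_rp=\rho w^2/r .
\end{equation}
Here $u_\pm$ are constants and $w_\pm$ are smooth and vanish outside a thin annulus. Every planar state is the boundary value of such a jet, with $\pd_rw_\pm(1)$ arbitrary. If the state satisfies (S), Theorem \ref{main} applies to the jet.

\begin{theorem}\label{ill}
Every neighbourhood of a planar state violating {\rm(S)} contains the boundary value of a swirling jet $U'$ for which the following assertion is false for all $k$, $C$, $X>0$ and $\vartheta>1/2$.

Every smooth compatible datum with the same initial circle and $\|U_0-U_0'\|_{H^k}\le1/C$ has a solution on $(0,X)$, with sheet $r=1+\phi(x,\theta)$, such that in $\{r<2\}$
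\[
\|U\|_{H^4}+\|\phi\|_{H^5}\le C,\qquad \mathsf d(U,U')\le C\|U_0-U'_0\|_{H^k}^\vartheta .
\]
\end{theorem}

Condition (S) is open by Lemma \ref{lop} below. It therefore defines the largest open set of states for which Theorem \ref{main} holds. In particular the second condition in \eqref{explicit} cannot be dropped.

\section{Estimates of Linearized Problems}

\subsection{The linear operators and the Lopatinskii determinant}

Fix a planar state $\bar U_\pm$ and linear coordinates in which its sheet is $\{y=0\}$. We omit $\pm$ when only one side is involved. For $V=(\bv,q,\varsigma)$ on $\{y>0\}$, consider
\begin{equation}\label{L}
LV=\big(\rho\cD\bv+\cG q,\ K^{-1}\cD q+\cG\cdot\bv,\ \cD\varsigma\big)=A_1\pd_xV+A_2\pd_yV+A_3\pd_zV .
\end{equation}
Here $\rho,K$ are positive functions, $\cD$ is a real vector field, and $\cG$ is a triple of real vector fields. The matrices $A_j$ are symmetric. Put $N=\cG y$ and $\nu=N\cdot\bv$. The reference operator $\bar L$ has the constants $\bar\rho,\bar K$ and
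\[
\bar\cD=\bar\bu\cdot\nabla',\qquad \bar\cG=\nabla'+\bar N\pd_y,\qquad \bar N=\pm\nabla y .
\]
Let $B=\{|x|,y,|z|\le2\}$ and $l\ge4$. We call $L$ \emph{$(\delta,l)$-admissible} if its coefficients differ from those of $\bar L$ by functions supported in $B$ with $H^l$ norm at most $\delta$, and if
\[
\cD y=0\quad\text{and}\quad\|N-\bar N\|_{H^l(\R^2)}\le\delta\qquad\text{on }\{y=0\}.
\]
The number $\delta$ is always small, independently of the parameter $\gamma$ below.

Let $\xi=(\xi_1,\eta)$ be dual to $x'=(x,z)$. Put $\tau=\gamma+i\xi_1$, $\Lambda=(\gamma^2+|\xi|^2)^{1/2}$, and
\[
\sigma=\tau\cD x+i\eta\cD z,\qquad \bg=\tau\cG x+i\eta\cG z .
\]
For $\bar L$, the determinant of $\tau A_1+i\eta A_3+\lambda A_2$ is a constant multiple of $\bar\sigma^3\big((\bar\bg+\lambda\bar N)^2-\bar\sigma^2/\bar c^2\big)$. Its roots are
\[
\bar\lambda_{1,2}=b\pm\bar\omega,\qquad b=-\bar N\cdot\bar\bg,\qquad \bar\omega^2=\bar\sigma^2/\bar c^2-(\tau\bt_1+i\eta\bt_2)^2,
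\]
where $\bt_1,\bt_2$ are the projections of $\nabla x,\nabla z$ on the sheet. Since $A_1>0$, we have $|\re\bar\lambda_j|\gtrsim\gamma$. The signs are opposite, as one sees at $\eta=0$. We take $\re\bar\lambda_1>0$ and extend $\bar\omega$ continuously to $\gamma=0$. The Lopatinskii determinant is
\[
\Delta=\bar\rho_+\bar\sigma_+^2\bar\omega_-+\bar\rho_-\bar\sigma_-^2\bar\omega_+ .
\]

Write $\tau=i\eta\zeta$. Then $\bar\sigma=i\eta\alpha(\zeta)$ and $\bar\omega=i\eta k(\zeta)$, where
\[
\alpha=\bar\bu\cdot(\zeta\bt_1+\bt_2),\qquad k^2=\alpha^2/\bar c^2-(\zeta\bt_1+\bt_2)^2 .
\]
The quadratic $k^2$ has positive leading coefficient and is negative at the zero of $\alpha$. Let $J$ be the real interval where $k^2\le0$. Then $k$ is holomorphic off $J$, and $k/\zeta$ has a positive limit at infinity. We have
\begin{equation}\label{Phi}
\frac{\Delta}{\bar\omega_+\bar\omega_-}=i\eta\,\Phi(\zeta),\qquad \Phi=\frac{\bar\rho_+\alpha_+^2}{k_+}+\frac{\bar\rho_-\alpha_-^2}{k_-}.
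\end{equation}
The arc $I$ is nonempty exactly when $J_+\cap J_-=\emptyset$. It then corresponds to the gap between $J_+$ and $J_-$, where $\Phi$ is a nonvanishing multiple of the function in (S). On the rest of $\R\setminus(J_+\cup J_-)$ the two terms of $\Phi$ have the same sign.

\begin{lemma}\label{lop}
{\rm(a)} Condition {\rm(S)} holds if and only if $\Phi$ has a zero in the gap with $\Phi'>0$. In that case $\bar\omega_+$ and $\bar\omega_-$ have no common zero on $\{\gamma\ge0,\ \Lambda=1\}$, and $\Delta$ vanishes there only at the six points given by the three zeros of $\Phi$.

{\rm(b)} If {\rm(S)} fails and $\bar\bu_\pm$ are not parallel, then $\Phi$ has a nonreal zero or a multiple zero in the gap.
\end{lemma}

\begin{proof}
The formula $1/k(\zeta)=\pi^{-1}\int_J|k(t)|^{-1}(\zeta-t)^{-1}dt$ gives
\[
\Phi(\zeta)=C_0\zeta+C_1+\int\frac{d\mathsf m(t)}{\zeta-t},\qquad d\mathsf m=\frac1\pi\sum_\pm\frac{\bar\rho_\pm\alpha_\pm^2}{|k_\pm|}1_{J_\pm}dt,
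\]
with $C_0>0$ and $C_1$ real. Let $t_0$ be a zero in the gap with $\Phi'(t_0)>0$, that is, $\int(t_0-t)^{-2}d\mathsf m<C_0$. At any other zero $\zeta_0$ off the cuts, the divided difference gives $C_0=\int(\zeta_0-t)^{-1}(t_0-t)^{-1}d\mathsf m$. By the Cauchy--Schwarz inequality, $\int|\zeta_0-t|^{-2}d\mathsf m>C_0$. Since
\[
\im\Phi=\im\zeta\,\Big(C_0-\int|\zeta-t|^{-2}d\mathsf m\Big),
\]
$\zeta_0$ is real, and $\Phi'(\zeta_0)<0$. Across the gap $\Phi$ goes from $+\infty$ to $-\infty$, so there are exactly three zeros. Conversely, under (S) the middle zero has $\Phi'>0$.

On $J_+$, $k_-$ is real and nonzero, $\alpha_-\ne0$, and $k_+$ is imaginary. So $\Delta=0$ there would force $\alpha_+=k_+=0$, which is impossible. The same holds on $J_-$. At $\eta=0$, $\Delta$ is a positive multiple of $\tau^3$. This proves (a).

For (b), suppose that all zeros in the gap are simple. Then $\Phi'<0$ at each of them. Follow the upper side of the real axis, with small indentations at these zeros and at the ends of $J_\pm$. On the axis $\im\Phi\le0$, and $\Phi\neq0$ on the cuts because $\alpha_\pm$ have no common zero. On the indentations, $\arg\Phi$ is arbitrarily close to $[-\pi,0]$. So $\Phi$ avoids the ray $i[0,\infty)$, and its argument increases by $\pi$. A large semicircle adds $\pi$. Hence there is a zero in the upper half-plane.
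\end{proof}

From now until the end of Section 5, $\bar U$ satisfies (S). Replacing $z$ by $z+ty$ changes $\bar\lambda_1$ by $\mp it\eta$ and leaves $\bar\sigma,\bar\omega$ unchanged. We fix $t$ so that, on both sides,
\begin{equation}\label{nonres}
\bar\lambda_1\ne0\quad\text{at the zeros of }\Delta .
\end{equation}
Choose small conic neighbourhoods $\cC_0\Subset\cC_1\Subset\cC_2$ of the zeros of $\Delta$ on which $\bar\sigma,\bar\omega,\bar\lambda_1$ do not vanish. Let $\Pi$ be the characteristic function of $\cC_0$. Let $\Theta$ be a smooth cutoff of degree $0$, supported in $\cC_1$ and equal to $1$ near $\overline{\cC_0}$. Symbols defined on $\cC_2$ are tacitly multiplied by a cutoff equal to $1$ near $\overline{\cC_1}$. All cutoffs are even in $\xi$, so that real functions stay real.

\medskip\noindent\textbf{Norms and paraproducts.}
For $\gamma\ge1$, tangential multipliers and paraproducts act on $\ee^{-\gamma x}v$, so that $\pd_x$ has symbol $\tau$. We write
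\[
|v|_s=\|\Lambda^s(\ee^{-\gamma x}v)\|_{L^2(\R^2)},\qquad \|v\|_s^2=\int_0^\infty|v(y)|_s^2\,dy,\qquad \nn{v}_s^2=\sum_{j\le s}\|\pd_y^jv\|_{s-j}^2 .
\]
For a function on the half-space, $|v|_s$ refers to the trace at $y=0$. Set
\[
E_s(V)=\gamma^{1/2}\nn{V}_s+|q|_s+|\nu|_s .
\]
Let $\Gamma^r_j$ be the class of symbols of degree $r$ that are smooth in $\xi$ and $W^{j,\infty}$ in $x'$. We use the following facts, which hold uniformly in $\gamma$; see \cite{Bony,Meyer,Met} and the appendix of \cite{CS1}.
\begin{enumerate}
\item[(P1)] If $a\in\Gamma_0^r$, then $T_a$ has order $r$. If $a'$ is independent of $x'$, then $T_{a'}$ is the Fourier multiplier $a'$, and $T_aT_{a'}=T_{aa'}$.
\item[(P2)] If $a\in\Gamma^r_1$ and $a'\in\Gamma^{r'}_1$, then $T_a^*-T_{a^*}$ has order $r-1$ and $T_aT_{a'}-T_{aa'}$ has order $r+r'-1$. For symbols in $\Gamma_2$, the operator $T_aT_{a'}-T_{aa'-i\pd_\xi a\cdot\pd_{x'}a'}$ has order $r+r'-2$.
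\item[(P3)] $|(a-T_a)v|_s\lesssim\|a\|_{H^r}|v|_t$ if $0\le s\le r$ and $r+t>s+1$.
\item[(P4)] Let $\gamma=1$ and $s>0$. In unweighted norms, $\|av-T_av-T_va\|_{H^{s+1}}\lesssim\|a\|_{H^s}\|v\|_{W^{1,\infty}}$. Let $F(x',W)$ be smooth, compactly supported in $x'$, and zero at $W=0$. On bounded sets of $W^{2,\infty}$ we have $\|F(W)-T_{\pd_WF}W\|_{H^{s+2}}\lesssim\|W\|_{H^s}$, with an extra factor $\|W\|_{W^{2,\infty}}$ if $F=O(|W|^2)$.
\end{enumerate}
Property (P3) is Young's inequality in Fourier variables, since the frequency of $a$ dominates in $(a-T_a)v$. The remainders in (P2) vanish for symbols independent of $x'$. By linearity in each symbol, they have norm $O(\delta)$ when the symbols are within $O(\delta)$ of such symbols.

\subsection{Estimates in a half-space}

\begin{lemma}\label{half}
Let $L$ be $(\delta,l)$-admissible and $1\le s\le l$. The problem $LV=f$, $(q+\nu)|_{y=0}=h$, posed for $x\in\R$, has a unique solution with
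\begin{equation}\label{halfest}
E_s(V)\lesssim\nn{f}_s+|h|_s ,
\end{equation}
and it also satisfies \eqref{halfest} with $s=0$. On $0<x<4$, with $f=0$ and an initial value $V_0\in H^l$ compatible with $h\in H^l$ up to order $l-1$, there is a unique solution, and $E_l(V)\lesssim\|V_0\|_{H^l}+|h|_l$ for $\gamma=1$.
\end{lemma}

\begin{proof}
On the boundary, $2A_2V\cdot V=4q\nu=(q+\nu)^2-(q-\nu)^2$. The energy identity gives the case $s=0$. Apply it to $\gamma^{s-|\beta|}\pd_{x'}^\beta V$ for $|\beta|\le s$. The interior commutators are $O(\delta\nn V_s)$ in $L^2$, and the boundary commutators $[\pd^\beta_{x'},N]\cdot\bv$ are $O(\delta|\bv|_{s-1})$. Hence
\[
\gamma^{1/2}\|V\|_s+|q|_s+|\nu|_s\lesssim\nn f_s+|h|_s+\delta\nn V_s .
\]

Let $\varpi=\cG\times\bv$. The operators $\cG\times\cG$ and $[\cD,\cG]$ are of first order, with coefficients $O(\delta)$ in $H^{l-1}$. So the first equation gives $\nn{\cD\varpi}_{s-1}\lesssim\nn f_s+\delta\nn V_s$. Since $\cD$ is tangent to the boundary, the transport estimate yields
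\[
\gamma\nn\varpi_{s-1}+\gamma\nn\varsigma_s\lesssim\nn f_s+\delta\nn V_s .
\]
The equations and the definition of $\varpi$ express $\pd_yq$, $N\cdot\pd_y\bv$ and $N\times\pd_y\bv$ through $f$, $\varpi$, tangential derivatives, and the small term $(\cD y)\pd_yV$. Induction on the number of normal derivatives gives \eqref{halfest}. For the initial value problem one adds $\sum_j\|\pd_x^jV(0)\|_{H^{l-j}}\lesssim\|V_0\|_{H^l}$ to the right side.

The boundary matrix has constant rank on $\{y=0\}$, and the condition $q+\nu=0$ is maximally nonnegative. For smooth coefficients and smooth compactly supported data, compatible to sufficiently high order, such problems have solutions of any prescribed regularity \cite{Gues,Secchi}. Approximate the coefficients by smooth admissible ones and the data by smooth ones. For the initial value problem, restore compatibility by adding to the approximation of $h$ a lifting of the defects. This lifting can be taken to tend to zero in $H^l$: the defects of order less than $l$ tend to zero in the trace spaces, and traces of higher order can be prescribed with arbitrarily small $H^l$ norm. The estimates allow passage to the limit.
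\end{proof}

\subsection{Estimate of traces}

In the rest of this section, either $s=1$, $l=4$ and $\gamma\ge1$, or $s=l=m$ and $\gamma=1$. The next lemma gives an approximate relation between $q$ and $\nu$ at all frequencies.

\begin{lemma}\label{trace}
For each $\epsilon>0$ there are $\delta_\epsilon$ and $C_\epsilon$ such that, if $\delta\le\delta_\epsilon$ and $E_s(V)<\infty$,
\[
|\bar\omega q-\bar\rho\bar\sigma\nu|_{s-1}\le\epsilon E_s(V)+C_\epsilon\nn{LV}_s .
\]
\end{lemma}

\begin{proof}
(1) Let $f=LV$. Apply $\cG\cdot\rho^{-1}$ to the first equation and $\cD$ to the second, and subtract. This gives a scalar equation $Pq=F$ with
\[
P=\bar P+P',\qquad\bar P=(\pd_y-\bar\lambda_1)(\pd_y-\bar\lambda_2),\qquad \nn F_{s-1}\lesssim\delta\nn V_s+\nn f_s .
\]
Here $P'=\sum g^{jk}\pd_j\pd_k$ has real symmetric coefficients that are $O(\delta)$ in $H^l$, and no $\pd_y^2$ term. The normal component of the first equation shows that, on the boundary,
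\[
|(\pd_y-b)q+\bar\rho\bar\sigma\nu|_{s-1}\lesssim\delta E_s+\nn f_s .
\]
So it suffices to estimate $|(\pd_y-\bar\lambda_2)q|_{s-1}$. By tangential differentiation we reduce to $s=1$, and by tangential mollification we may assume $q\in H^2$. Put $\nabla q=(\Lambda q,\pd_yq)$ and $E^2=|\nabla q|_0^2+\gamma\|\nabla q\|_0^2$. We must show
\begin{equation}\label{tr0}
|(\pd_y-\bar\lambda_2)q|_0^2\le(C\epsilon+C_\epsilon\delta)E^2+C_\epsilon\|F\|_0(E+\|F\|_0),
\end{equation}
since the lemma then follows by renaming $\epsilon$.

(2) Let $\beta$ and $r\ge\gamma$ be multipliers that are Lipschitz in $\xi$, with $|\beta|,r\lesssim\Lambda$ and $|\re\beta|\lesssim r$. We claim that
\begin{equation}\label{pert}
|\re(P'q,(\pd_y+\beta)q)|\lesssim\delta\big(|\nabla q|_0^2+\|r^{1/2}\nabla q\|_0^2\big).
\end{equation}
Terms produced by the weight $\ee^{-\gamma x}$ are $O(\delta\gamma\|\nabla q\|_0^2)$. The part with $\pd_yq$ is a divergence, up to derivatives of $g^{jk}$. For the skew-adjoint multiplier $i\im\beta$, one integration by parts leaves boundary terms, derivatives of $g^{jk}$, and the commutators $[g^{jk},\im\beta]$. For $\re\beta$, integrate by parts once tangentially and use $r(\xi)\lesssim r(\xi')(1+|\xi-\xi'|)$. In each case Young's inequality applies, because $(1+|\xi|)\widehat{g^{jk}}$ is $O(\delta)$ in $L^1$, uniformly in $y$. This proves \eqref{pert}.

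Split $q=q_1+q_2$ by smooth multipliers of degree $0$. We take the spectrum of $q_2$ in $\{|\bar\omega|\le\epsilon\Lambda,\ \gamma\le\epsilon^2\Lambda\}$, and $|\bar\omega|\ge c_\epsilon\Lambda$ on the spectrum of $q_1$. Then $\|Pq_j\|_0\le\|F\|_0+C_\epsilon\delta E$.

(3) On the spectrum of $q_1$ the roots are smooth, and $\re\bar\lambda_1$ and $-\re\bar\lambda_2$ are comparable to $r=\gamma+\re\bar\omega$. Cut off $\bar\omega$ outside a neighbourhood of this spectrum, so that \eqref{pert} applies. For $\sw=(\pd_y-\bar\lambda_2)q_1$ and $\sw'=(\pd_y-\bar\lambda_1)q_1$,
\[
-\re(\bar Pq_1,\sw)=\tfrac12|\sw|_0^2+(\re\bar\lambda_1\,\sw,\sw),\qquad
\re(\bar Pq_1,\sw')=-\tfrac12|\sw'|_0^2-(\re\bar\lambda_2\,\sw',\sw').
\]
The pair $\sw,\sw'$ controls $\nabla q_1$. Adding the identities and using \eqref{pert}, we get $\|r^{1/2}\nabla q_1\|_0^2\le C_\epsilon(E^2+\|F\|_0E)$ for small $\delta$. The first identity and \eqref{pert} then give \eqref{tr0} for $q_1$.

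(4) Put $\sw=(\pd_y-b+\gamma/\epsilon)q_2$ and $H=\gamma^2/\epsilon^2-\bar\omega^2$. On the spectrum of $q_2$ we have $|H|\lesssim\epsilon^2\Lambda^2$, $|\im H|\lesssim\gamma\Lambda$ and $|\re b|\lesssim\gamma$. Also
\[
-\re(\bar Pq_2,\sw)=\tfrac12|\sw|_0^2+((\gamma/\epsilon+\re b)\sw,\sw)-\re(Hq_2,\sw).
\]
At each frequency, $\re(q_2\overline{\sw})=\frac12\pd_y|q_2|^2+(\gamma/\epsilon-\re b)|q_2|^2$. Therefore
\[
|\re(Hq_2,\sw)|\le C\epsilon E^2+C\gamma\|q_2\|_1\|\sw\|_0\le C\epsilon E^2+\frac\gamma{2\epsilon}\|\sw\|_0^2 .
\]
Use \eqref{pert} with $r=\gamma$, and note that $|\sw-(\pd_y-\bar\lambda_2)q_2|_0\lesssim\epsilon E$. This gives \eqref{tr0} for $q_2$.
\end{proof}

\subsection{Estimate of incident waves}

Near the zeros of $\Delta$ we need a relation that is more accurate by one derivative. On $\cC_2$, let $\lambda$ be the simple root of $\det(\tau A_1+i\eta A_3+\lambda A_2)$ near $\bar\lambda_1$, and set
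\[
\omega=N\cdot(\bg+\lambda N),\qquad Y=\rho(\sigma+\lambda\cD y)/\omega .
\]
The row $\big((\bg+\lambda N)/\omega,\,-Y,\,0\big)$ is a left null vector of this matrix. For $\gamma=0$, $\lambda$ is imaginary and $Y$ is real, since a simple real root of a real polynomial stays real under real perturbations. Put $\nu^\sharp=T_N\cdot\bv$. By (P3),
\begin{equation}\label{sharp}
|\nu-\nu^\sharp|_s\lesssim\delta\nn V_s .
\end{equation}

The coefficients of the nonlinear problem will also depend on boundary quantities. We collect these in an auxiliary function $\se$, supported in $\{y\le3\}$. For a constant $\kappa\in[0,\delta]$, put
\[
Z=\pd_y+\kappa\pd_x,\qquad\|\se\|_{*,s}=|\se|_s+\|Z\se\|_s .
\]
Integration along $Z$ gives $\|\se\|_s+\|\pd_y\se\|_{s-1}\lesssim\|\se\|_{*,s}$. Let $\sC,\sC'$ be matrices supported in $B$ with $H^3$ norm at most $\delta$, and define
\begin{equation}\label{F}
F=T_{A_1}\pd_xV+T_{A_2}\pd_yV+T_{A_3}\pd_zV+T_{\sC}V+T_{\sC'}\se .
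\end{equation}

\begin{lemma}\label{inc}
We have $|\Pi(q-T_Y\nu^\sharp)|_{s+1}\lesssim\|F\|_{s+1}+\delta\big(E_s(V)+\|\se\|_{*,s}\big)$.
\end{lemma}

\begin{proof}
(1) \emph{Decoupling.} The vector $W=(V,\se)$ satisfies
\[
\pd_y(T_{\mathbb A}W)+T_{\mathbb P+\mathbb C}W=(F,Z\se),\qquad
\mathbb A=\operatorname{diag}(A_2,{\rm Id}),\quad\mathbb P=\operatorname{diag}(\tau A_1+i\eta A_3,\kappa\tau\,{\rm Id}),
\]
where $\mathbb C$ is built from $\sC,\sC'$ and $\pd_yA_2$. By \eqref{nonres}, $\lambda$ is a simple root of $\det(\mathbb P+\lambda\mathbb A)$. Let $\ell$ be the left null vector above, extended by zeros, and let $\mathbf r$ be a right null vector. Simplicity gives $\ell\mathbb A\mathbf r\ne0$.

For symbols $\ell'\in\Gamma_1^{-1}$ and $\lambda'\in\Gamma_1^0$ of size $O(\delta)$, put
\[
\sw=T_{\ell+\ell'}T_{\mathbb A}W,\qquad \mathsf G=\pd_y\sw-T_{\lambda+\lambda'}\sw .
\]
Since $H^4(\R^3_+)\subset W^{2,\infty}$, the symbols $\ell,\lambda,\mathbb A,\mathbb P$ are in $\Gamma_2$, and (P2) gives
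\[
\mathsf G=T_{\ell+\ell'}(F,Z\se)-T_{\ell(\mathbb P+\lambda\mathbb A)}W-T_{\ell'(\mathbb P+\lambda\mathbb A)+\lambda'\ell\mathbb A-\mathsf b}W+T_{\pd_y\ell'}T_{\mathbb A}W+\mathcal RW .
\]
Here $\mathcal R$ has order $-1$ and norm $O(\delta)$. The row $\mathsf b\in\Gamma_1^0$ is linear in $\mathbb C$ and in the first derivatives of the coefficients, and does not depend on $\ell',\lambda'$. Choose $\lambda'=\mathsf b\mathbf r/(\ell\mathbb A\mathbf r)$, and let $\ell'$ be the unique solution of
\[
\ell'(\mathbb P+\lambda\mathbb A)=\mathsf b-\lambda'\ell\mathbb A,\qquad\ell'\mathbb A\mathbf r=0 .
\]
These symbols have the required size, and $\pd_y\ell'$ is $O(\delta)$ in $\Gamma_0^{-1}$. The symbols of the second and third terms now vanish near $\overline{\cC_1}$. Note also that $\ell$ annihilates the component $Z\se$. By (P2), for any smooth multiplier $\sk$ of degree $0$ supported in $\cC_1$,
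\begin{equation}\label{G}
\|\sk\mathsf G\|_{s+1}\lesssim\|F\|_{s+1}+\delta(\|V\|_s+\|\se\|_{*,s}).
\end{equation}

(2) \emph{Propagation.} Let $t_0(\gamma,\xi)$ be smooth of degree $0$, equal to $1$ on $\cC_0$ and at most $-3$ outside $\cC_1$. Put $t=t_0+\min(y,2)$. Define $\sk=\ee^{-1/t}$ and $\sk'=t^{-2}\ee^{-1/t}$ for $t>0$, and $\sk=\sk'=0$ for $t\le0$. With $\mathfrak n=\Lambda^{s+1}(1+\varepsilon\Lambda)^{-2}$, set
\[
\sw_1=\mathfrak n\sk\sw,\qquad \sw_2=\mathfrak n\,t\sk'\sw,\qquad\text{so that }\sw_1=t\sw_2 .
\]
Then
\[
\pd_y\sw_1=1_{y<2}\,\mathfrak n\sk'\sw+T_{\lambda+\lambda'}\sw_1+[\mathfrak n\sk,T_{\lambda+\lambda'}]\sw+\mathfrak n\sk\mathsf G .
\]
Take the real scalar product with $\sw_1$ at fixed $y$. The first term gives $1_{y<2}|\sw_2|_0^2$. We have $\re\bar\lambda_1\gtrsim\gamma$, and $\re(\lambda-\bar\lambda_1)$ is $\gamma$ times a symbol of degree $0$ and size $O(\delta)$. So by (P2) the second term gives at least $c\gamma|\sw_1|_0^2$.

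The commutator vanishes for $y>2$. For $y<2$, (P2) and the identity $\pd_\xi(\mathfrak n\sk)=(\pd_\xi\mathfrak n/\mathfrak n)\mathfrak n\sk+(\pd_\xi t_0)\mathfrak n\sk'$ show that it equals
\[
T_{b_1}\sw_1+T_{b_2}\mathfrak n\sk'\sw+O(\delta|\sw|_s)\quad\text{in }L^2,
\]
with $b_1,b_2$ of size $O(\delta)$ in $\Gamma_1^0$. Moreover
\[
(T_{b_2}\mathfrak n\sk'\sw,\sw_1)=(T_{b_2}\sw_2,\sw_2)+([t,T_{b_2}]\mathfrak n\sk'\sw,\sw_2)=O\big(\delta|\sw_2|_0^2+\delta|\sw|_s|\sw_2|_0\big).
\]
Thus $\pd_y|\sw_1|_0^2\ge-C(\delta^2|\sw|_s^2+|\sk\mathsf G|_{s+1}^2)$, uniformly in $\varepsilon$. Integrate over $y>0$ and let $\varepsilon\to0$. Then $|\Pi\sw|_{s+1}$ is bounded by the right side of \eqref{G}.

(3) On the boundary $\cD y=0$, so $T_{\mathbb A}W=(T_Nq,\nu^\sharp,0,\se)$. The first three entries of $\ell$ have scalar product $1$ with $N$. Hence, by (P2),
\[
|\Pi(\sw-q+T_Y\nu^\sharp)|_{s+1}\lesssim\delta(|q|_s+|\nu^\sharp|_s+|\se|_s).
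\]
Together with \eqref{sharp}, this proves the lemma.
\end{proof}

\subsection{The problem on the boundary}

Let $\cD^\flat_\pm$ be real vector fields on $\{y=0\}$ whose coefficients are within $\delta$ of those of $\bar\cD_\pm$ in $H^{7/2}$. Let $\sigma^\flat_\pm$ be their symbols. On $\{y=0\}$ put $\mathsf a_\pm=Y_\pm\sigma_\pm^\flat-\bar Y_\pm\bar\sigma_\pm$, and define
\begin{align*}
\cM_\pm(h,\phi)&=\bar\omega_\pm h\mp\big(\bar\rho_\pm\bar\sigma_\pm^2+\bar\omega_\pm\Theta T_{\mathsf a_\pm}\big)\phi,\\
\cN_\pm&=\bar\omega_\pm+\bar\rho_\pm\bar\sigma_\pm+\bar\omega_\pm\Theta T_{Y_\pm-\bar Y_\pm}.
\end{align*}
Let $\cH^s$ be the space with norm $|r|_{\cH^s}=|r|_{s-1}+|\Pi r|_s$.

\begin{lemma}\label{inv}
The operators $\cN_\pm$ are injective on $H^s$. For $r_\pm\in\cH^s$ the system $\cM(h,\phi)=r$ has a unique solution with $|h|_s+|\phi|_{s+1}<\infty$, and $|h|_s+|\phi|_{s+1}\lesssim|r|_{\cH^s}$.
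\end{lemma}

\begin{proof}
For $\gamma>0$, both $\bar\omega$ and $\bar\sigma$ have positive real part. For $\gamma=0$, $k$ is either imaginary or real with the sign of $\alpha$, and $k,\alpha$ have no common zero. At $\eta=0$, $\bar\omega$ and $\bar\sigma$ are positive multiples of $\tau$. Hence $|\bar\omega+\bar\rho\bar\sigma|\gtrsim\Lambda$, which gives the first claim.

Since $|\bar\omega_+|+|\bar\omega_-|\gtrsim\Lambda$, we can eliminate $h$. The system is equivalent to
\[
\cP\phi:=(\Delta+\bar\omega_+\bar\omega_-\Theta T_{\mathsf a})\phi=\bar\omega_+r_--\bar\omega_-r_+,\qquad \mathsf a=\mathsf a_++\mathsf a_-,
\]
together with a formula for $h$ that gives $|h|_s\lesssim|r|_{s-1}+|\phi|_{s+1}$. We claim that, for $t$ in a bounded range and $\phi\in H^{t+1}$,
\begin{equation}\label{P}
|\phi|_t\lesssim|\cP\phi|_{t-3}+|\Pi\cP\phi|_{t-2}.
\end{equation}
Let $\Theta_j$, $1\le j\le6$, be cutoffs supported in $\cC_0$ and equal to $1$ near the respective zeros of $\Delta$. By ellipticity, $|(1-\sum\Theta_j)\phi|_t\lesssim|\cP\phi|_{t-3}+\delta|\phi|_t$. For $\phi_j=\Lambda^t\Theta_j\phi$, \eqref{Phi} and (P2) give
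\[
|(i\eta\Phi+T_{\mathsf a})\phi_j|_0\lesssim|\Pi\cP\phi|_{t-2}+\delta|\phi|_t .
\]
Near the corresponding zero $\zeta_j$ of $\Phi$, $\re(i\eta\Phi)/\gamma$ is close to $\Phi'(\zeta_j)\ne0$. The symbol $\mathsf a$ is imaginary for $\gamma=0$, so $\re\mathsf a$ is $\gamma$ times a symbol of size $O(\delta)$. Hence $|\re((i\eta\Phi+T_{\mathsf a})\phi_j,\phi_j)|\gtrsim\gamma|\phi_j|_0^2$, and \eqref{P} follows.

By (P2) the same proof applies to $\cP^*$. So, by duality, $\cP\phi=\tilde r$ has a solution in $H^{s+2}$ when $\tilde r\in H^\infty$. Estimate \eqref{P} with $t=s+1$ and density give existence and the bound. Estimate \eqref{P} with $t=s$ gives uniqueness.
\end{proof}

\begin{prop}\label{red}
Let $V_\pm$, $\se_\pm$ and $F_\pm$ be as in \eqref{F}. For functions $h,d_\pm\in H^s$ and $\phi\in H^{s+1}$, put
\[
R_\pm=q_\pm-h+d_\pm,\qquad R'_\pm=\nu_\pm^\sharp\mp T_{\sigma^\flat_\pm}\phi-d_\pm .
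\]
For each $\epsilon>0$, if $\delta$ is small enough, then
\[
|\cM(h,\phi)-\cN d|_{\cH^s}\le\epsilon\big(E_s(V)+|\phi|_{s+1}\big)+C_\epsilon\big(\nn{LV}_s+\|F\|_{s+1}+|R,R'|_{s+1}+\delta\|\se\|_{*,s}\big).
\]
\end{prop}

\begin{proof}
Let $\mathcal Z=\cN-\bar\omega$. By Lemma \ref{trace} and \eqref{sharp}, $|\bar\omega q-\mathcal Z\nu^\sharp|_{s-1}$ is bounded as required. So is $|\Pi(\bar\omega q-\mathcal Z\nu^\sharp)|_s$, by Lemma \ref{inc}, since $\Pi(\bar\omega q-\mathcal Z\nu^\sharp)=\bar\omega\Pi(q-T_Y\nu^\sharp)$. Now
\[
\bar\omega q-\mathcal Z\nu^\sharp=\bar\omega h\mp\mathcal ZT_{\sigma^\flat}\phi-\cN d+\bar\omega R-\mathcal ZR' .
\]
The operator $\mathcal ZT_{\sigma^\flat}-\bar\rho\bar\sigma^2-\bar\omega\Theta T_{\mathsf a_\pm}$ has order $2$ and norm $O(\delta)$. On $\cC_0$ its principal symbol vanishes, because $\bar Y(\sigma^\flat-\bar\sigma)+(Y-\bar Y)\sigma^\flat=\mathsf a_\pm$. By (P2) it maps $H^{s+1}$ to $\cH^s$ with norm $O(\delta)$.
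\end{proof}

The case $s=1$ gives the estimate that we shall use for differences of solutions.

\begin{prop}\label{diff}
Let $L_\pm$ be $(\delta,4)$-admissible, and let $V_\pm,\phi\in H^3$ and $\se_\pm\in H^2$ have bounded support in $x$. Put
\[
f=LV+\sC V+\sC'\se,\qquad g_\pm=\nu_\pm\mp\cD_\pm^\flat\phi,\qquad g_0=q_+-q_- .
\]
Then, for all $\gamma\ge1$,
\[
E_1(V)+|\phi|_2\lesssim\nn f_2+|g|_2+\delta\|\se\|_{*,1}.
\]
\end{prop}

\begin{proof}
Take $h=q_-$ and $d=0$. By (P3),
\[
\|F-f\|_2+\nn{LV-f}_1\lesssim\delta(\nn V_1+\|\se\|_{*,1}),\qquad |R,R'|_2\lesssim|g|_2+\delta(\nn V_1+|\phi|_1).
\]
Lemma \ref{half} gives $E_1(V)\lesssim|h|_1+|\phi|_2+|g|_1+\nn{LV}_1$. Lemma \ref{inv} and Proposition \ref{red} bound $|h|_1+|\phi|_2$. It remains to choose $\epsilon$, and then $\delta$, small.
\end{proof}

\section{Iteration scheme}

In this section and in \S5.1 we take $\gamma=1$. We construct a solution near one point of $\Gamma_0$, for flattened data $V_0=U_0-\bar U$ and $\phi_0$ that are compatible up to order $m$ and satisfy
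\begin{equation}\label{small}
\varepsilon:=\|V_0\|_{H^{m+1}(y<2,\,|z|<2)}+\|\phi_0\|_{H^{m+3/2}(|z|<2)}\ll1 .
\end{equation}

\subsection{The truncated problem}

Let $\chi$ be smooth, supported in $B$, and equal to $1$ on $\{|x|,y,|z|\le1\}$. Given $V$ and $\phi$, let $L[V,\phi]$ be the operator \eqref{L} with $\rho,K$ evaluated at $\bar U+\chi V$, and with
\begin{equation}\label{trunc}
\begin{aligned}
N&=\pm(\nabla y-\chi\nabla'\phi),&\cG&=\nabla'+N\pd_y,\\
\mu&=N\cdot\bv\mp\bar\bu\cdot\nabla'\phi,&\cD&=(\bar\bu+\chi\bv)\cdot\nabla'+\chi(\mu-\mu|_{y=0})\pd_y .
\end{aligned}
\end{equation}
Thus $\cD$ is always tangent to the boundary. The truncated problem, posed for $x\in\R$, is
\begin{equation}\label{TP}
L[V_\pm,\phi]V_\pm=f_\pm\ \text{ in }\{y>0\},\qquad \mu_\pm=g_\pm,\quad q_+-q_-=g_0\ \text{ on }\{y=0\}.
\end{equation}
Where $\chi=1$ and $f,g$ vanish, this is \eqref{euler} in the variables \eqref{frame}, together with \eqref{bc}.

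\begin{lemma}\label{nlhalf}
Let $l\ge4$. If $\varrho=\nn f_l+|h|_l+|\phi|_{l+1}$ is small, then the problem
\[
L[V,\phi]V=f,\qquad (q+\mu)|_{y=0}=h
\]
has a unique small solution, and $E_l(V)+|\mu|_l\lesssim\varrho$. The same holds on $-4<x<0$ for $f=0$, the boundary condition $q-\mu=h$, and a small value of $V$ at $x=0$ that lies in $H^l$ and is compatible with $h$ up to order $l-1$.
\end{lemma}

\begin{proof}
If $E_l(V')\le C\varrho$, then $L[V',\phi]$ is $(C'\varrho,l)$-admissible. The boundary condition is linear: $q+\nu=h\pm\bar\bu\cdot\nabla'\phi$. By Lemma \ref{half}, the map sending $V'$ to the solution of $L[V',\phi]V=f$ preserves a ball $E_l\le C\varrho$. It is a contraction for $E_0$, because the coefficients of $L[V',\phi]-L[V'',\phi]$ are $O(E_0(V'-V''))$ in $L^2$ and $\nabla V=O(\varrho)$ in $L^\infty$.

For the second statement, replace $x$ by $-x$ and $L$ by $-L$, which changes the sign of $\nu$. Start the iteration from a lifting, in $H^{l+1/2}$, of the formal derivatives $\pd_x^jV|_{x=0}\in H^{l-j}$. All iterates then have these derivatives at $x=0$, so each linear problem is compatible.
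\end{proof}

\subsection{Compatibility conditions and the upstream solution}

Cut off the data outside $\{y,|z|\le1\}$. The equations $L[V_\pm,\phi]V_\pm=0$ and $\mu_+|_{y=0}=0$ determine formal derivatives at $x=0$,
\[
V_j\in H^{m+1-j}(\R^2_+),\qquad\phi_j\in H^{m+3/2-j}(\R),\qquad j\le m+1,
\]
of size $O(\varepsilon)$. By induction and the compatibility conditions, they agree on $\{y,|z|<1\}$ with the derivatives defined in Section 2.

Choose $\phi^a\in H^{m+2}(\R^2)$ with the derivatives $\phi_j$. Choose $h^a_\pm\in H^{m+1}(\R^2)$ with the formal derivatives of $q_\pm-\mu_\pm$ up to order $m$. Lemma \ref{nlhalf} with $l=m+1$ gives solutions $V^a_\pm$ on $-4<x<0$ that take the value $V_0$ at $x=0$. They are $O(\varepsilon)$ in $H^{m+1}$, and so are the traces of $q^a_\pm$ and $\mu^a_\pm$.

Multiply $(V^a,\phi^a)$ by a function of $x$ equal to $1$ for $x\ge-2$ and to $0$ for $x\le-3$, and keep the notation. For $x<0$, let $f$ and $g$ be the values of the left sides of \eqref{TP} at $(V^a,\phi^a)$. The system is linear for $x\le-2$. Hence $f$ belongs to $H^{m+1}$ and is supported in $-3\le x\le-2$; we extend it by zero. The $x$-derivatives of $g$ of order at most $m$ vanish on $\{x=0,\ |z|<1\}$. So $g$ has an extension in $H^{m+1}(\R^2)$ that vanishes for $x>1$ and on $\{x>0,\ |z|<1/2\}$. We have
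\begin{equation}\label{fg}
\nn f_{m+1}+|g|_{m+1}\lesssim\varepsilon .
\end{equation}

\subsection{Description of the iteration scheme}

Let $\mathcal K=\{(h,\phi):|h|_m+|\phi|_{m+1}\le\varrho\}$, where $\varrho=C_1\varepsilon$ and $C_1\ge1$ will be chosen below. For $(h,\phi)\in\mathcal K$, solve the two separate problems
\[
L[V_\pm,\phi]V_\pm=f_\pm,\qquad q_++\mu_+=h+g_0+g_+,\qquad q_-+\mu_-=h+g_-
\]
by Lemma \ref{nlhalf} with $l=m$. The defects in the boundary conditions of \eqref{TP} are $d_\pm=\mu_\pm|_{y=0}-g_\pm$. Form $\cM$ and $\cN$ from $L[V_\pm,\phi]$ and $\cD^\flat_\pm=(\bar\bu_\pm+\chi\bv_\pm)\cdot\nabla'$. Define $\mathcal T(h,\phi)=(h',\phi')$ by
\begin{equation}\label{T}
\cM(h',\phi')=\cM(h,\phi)-\cN d .
\end{equation}
At a fixed point $\cN d=0$, so $d=0$ and $(V,\phi)$ solves \eqref{TP}.

\section{Estimate of approximate solutions and convergence}

\subsection{Estimates of errors and existence of a fixed point}

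\begin{prop}\label{fix}
For $C_1$ large and $\varepsilon$ small, $\mathcal T$ is well defined and has a fixed point in $\mathcal K$.
\end{prop}

\begin{proof}
(1) We have $E_m(V)+|\mu|_m\lesssim\varrho$, so the operators are admissible with $\delta=O(\varrho)$. Take $\kappa=0$ and $\se=\varphi(y)(\pd_{x'}\phi,\mu|_{y=0})$, where $\varphi=1$ on $[0,2]$ and $\varphi=0$ for $y\ge3$. Then $\|\se\|_{*,m}\lesssim\varrho$. The matrices $A_j'=A_j-\bar A_j$ are smooth functions of the position and of $W=(V,\se)$, and they vanish outside $B$ and at $W=0$. Also $W$ is $O(\varrho)$ in $W^{2,\infty}$, because $m\ge4$.

Apply (P4) and (P2) at each fixed $y$, with $\ee^{-x}W$ as the unknown. For each of the three derivatives $\pd_j$,
\[
A_j'\pd_jV=T_{A_j'}\pd_jV+T_{\pd_jV}A'_j+O(\varrho^2)=T_{A_j'}\pd_jV+T_{(\pd_WA_j')\pd_jV}W+O(\varrho^2)
\]
in the norm $\|\cdot\|_{m+1}$. So with $(\sC,\sC')=\sum_j(\pd_WA_j')\pd_jV$, the function $F$ of \eqref{F} satisfies
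\[
\|F\|_{m+1}\lesssim\varepsilon+\varrho^2 .
\]
On the boundary, $\mu=\bar N\cdot\bv\mp(\bar\bu+\chi\bv)\cdot\nabla'\phi$. The functions $\bv$ and $\nabla'\phi$ are $O(\varrho)$ in $H^{m-1/2}\subset W^{2,\infty}$. By (P4),
\[
|\mu-\nu^\sharp\pm T_{\sigma^\flat}\phi|_{m+1}\lesssim\varrho^2 .
\]
In Proposition \ref{red} we thus have $R_+=g_0$, $R_-=0$ and $|R'|_{m+1}\lesssim\varepsilon+\varrho^2$. By that proposition and Lemma \ref{inv}, \eqref{T} has a unique solution, and
\[
|h'|_m+|\phi'|_{m+1}\le C\epsilon\varrho+C_\epsilon(\varepsilon+\varrho^2),
\]
with $C$ independent of $\epsilon$ and $C_1$. Choose $\epsilon=1/(3C)$, then $C_1\ge3C_\epsilon$, and then $\varepsilon$ small. This gives $\mathcal T(\mathcal K)\subset\mathcal K$.

(2) In the weak topology, $\mathcal K$ is convex, compact and metrizable. Let $(h_n,\phi_n)\rightharpoonup(h,\phi)$. By local compactness and the uniqueness in Lemma \ref{nlhalf}, the corresponding $V_n$ and $d_n$ converge weakly to $V$ and $d$. The coefficients are constant outside $B$, so they converge uniformly. By (P1), $\cM_n$ and $\cN_n$ converge in operator norm. Every weak limit point of $\mathcal T(h_n,\phi_n)$ therefore solves \eqref{T}, and equals $\mathcal T(h,\phi)$. The Schauder--Tychonoff theorem gives a fixed point.
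\end{proof}

Put $Q_r=(0,r)\times(0,r)\times(-r,r)$.

\begin{prop}\label{exist}
Under \eqref{small}, the flattened problem has a solution in $Q_{1/2}$ with the data $(V_0,\phi_0)$, and $\|V\|_{H^m}+\|\phi\|_{H^{m+1}}\lesssim\varepsilon$.
\end{prop}

\begin{proof}
It suffices to show that the solution of \eqref{TP} just found equals $(V^a,\phi^a)$ for $x<0$. Move the nonlinear terms to the right side. We obtain the constant coefficient problem, with sources supported in $-3\le x\le2$. For $\re\tau\ge1$ we have $|\bar\sigma|,\re\bar\lambda_1,-\re\bar\lambda_2\gtrsim1$, and $|\Delta|\gtrsim\Lambda^2$ by Lemma \ref{lop}. So the Laplace--Fourier transform of this problem has a unique solution in $L^2(dy)$, holomorphic in $\tau$, and the solution operator is polynomially bounded. By the Paley--Wiener theorem, $(V,\phi)=0$ for $x<-3$.

For $x<0$, both solutions have $\mu|_{y=0}=g_\pm$. Their difference $(\dot V,\dot\phi)$ therefore satisfies
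\begin{equation}\label{dsys}
L\dot V+\sC\dot V+\sC'\se=0,\qquad N\cdot\dot\bv_\pm\mp\cD^\flat_\pm\dot\phi=0,\qquad\dot q_+=\dot q_- .
\end{equation}
Here $L=L[V,\phi]$, $\se=\varphi(y)\pd_{x'}\dot\phi$ and $\cD^\flat=(\bar\bu+\chi\bv^a)\cdot\nabla'$. The matrices $\sC,\sC'$ come from the mean value theorem and are $O(\varepsilon)$ in $H^3$. Extend the coefficients to $x>0$.

For $t>0$, multiply $(\dot V,\dot\phi)$ by a function of $x$ equal to $1$ for $x\le-t$ and to $0$ near $x=0$. Apply Proposition \ref{diff}, and absorb $\delta\|\se\|_{*,1}\lesssim\delta|\dot\phi|_2$. The $L^2$ norm of the difference on $\{x<-2t\}$ is then $O(\gamma^2\ee^{-\gamma t})$. Let $\gamma\to\infty$, and then $t\to0$.
\end{proof}

\subsection{Uniqueness and proof of Theorem \ref{main}}

\begin{prop}\label{uniq}
Let $\vartheta<1$. There are $\delta_1,r>0$ with the following property. If two solutions of the flattened problem in $Q_1$ satisfy $\|V\|_{H^4}+\|\phi\|_{H^5}\le\delta_1$, then their difference satisfies
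\[
\|\dot V\|_{H^1(Q_r)}+\|\dot\phi\|_{H^2((0,r)\times(-r,r))}\lesssim D^\vartheta,\qquad D=\|\dot V|_{x=0}\|_{H^3}+\|\dot\phi|_{x=0}\|_{H^3}.
\]
\end{prop}

\begin{proof}
The difference solves a system \eqref{dsys} in $Q_1$, with $\se=\pd_{x'}\dot\phi$. This system bounds $\pd_x^j\dot V$ and $\pd_x^j\dot\phi$ at $x=0$ by $CD$ in $H^{3-j}$, for $j\le2$. Fix a small $\kappa>0$ and $0<t<\kappa/16$. Extend $(\dot V,\dot\phi)$ to $x<0$ as $H^3$ functions that vanish for $x<-t$ and have norm $O(D)$ on $\{x<0\}$. Extend the coefficients by reflection in $x$, which preserves $\cD y=0$ on the boundary.

Replace $x$ by $\tilde x=x+\kappa(y+z^2)$. On the set $\{x>-t,\ \tilde x<\kappa/2\}$ we have $y+z^2<3/4$. After cutting off the perturbations of the coefficients outside a neighbourhood of this set, we obtain admissible operators with $\delta=O(\kappa+\delta_1)$. The old derivative $\pd_y$ becomes $Z=\pd_y+\kappa\pd_{\tilde x}$, so $Z\se=0$.

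Multiply $\dot V,\dot\phi,\se$ by a function $\varphi(\tilde x)$ equal to $1$ for $\tilde x\le\kappa/4$ and to $0$ for $\tilde x\ge\kappa/2$. The resulting sources are of two kinds. Those from $\{x<0\}$ are $O(D)$ in $H^2$ and supported in $\tilde x\ge-t$. The others are bounded in $H^2$ and supported in $\tilde x\ge\kappa/4$. Likewise $\|\varphi\se\|_{*,1}\lesssim|\varphi\dot\phi|_2+\gamma\ee^{-\gamma\kappa/4}$. By Proposition \ref{diff}, the norm of the difference on $\{\tilde x<t\}$ is at most
\[
C\gamma^2\ee^{\gamma t}\big(\ee^{\gamma t}D+\ee^{-\gamma\kappa/4}\big).
\]
Choose $\ee^{-\gamma\kappa/4}=D$, or let $\gamma\to\infty$ if $D=0$. The bound becomes $C|\log D|^2D^{1-8t/\kappa}$, which suffices when $t$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a point of $\Gamma_0$, and take the planar state at this point as the reference state. Choose coordinates centred there, with the tangent plane as $\{y=0\}$ and with \eqref{nonres}. The problem is invariant under the dilations
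\[
V\mapsto V(t\,\cdot),\qquad\phi\mapsto t^{-1}\phi(t\,\cdot).
\]
Since $V_0$, $\phi_0$ and $\phi_0'$ vanish at the origin, the quantity \eqref{small} is $O(t)$ after dilation. Proposition \ref{exist} thus gives a solution near the point. In the same way, any two solutions in $H^4$ with sheets in $H^5$ become small after dilation. By Proposition \ref{uniq}, they coincide near the point if their data do.

In the case of a graph, the data are close to $\bar U$ outside a compact set. There we use the reference state $\bar U$ and a family of cells of fixed size with bounded overlap. Finitely many further cells cover the rest of $\Gamma_0$. Away from $\Gamma_0$, the Cauchy problem for symmetric hyperbolic systems \cite{Kato} gives a solution in $H^{m+1}$, with the usual local uniqueness and difference estimates.

Shrink the cells slightly. By local uniqueness, all these solutions agree on the overlaps for $0<x<X$, with one $X>0$. The regularity is independent of the chart, since the transition maps are of class $H^{m+1}$. The local bounds are linear in the local norms of the data. Summing their squares gives the global regularity, and also (i).

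Decrease $X$ so that $u>c$ and (S) hold for $x\le X$. If another solution agrees with ours for $x\le x_*<X$, the same local uniqueness, applied at $x=x_*$, shows that it agrees for slightly larger $x$. This proves uniqueness.

Finally, the same cells and dilations work for all data close to $U_0$ in $H^{m+1}$. So (ii) follows from Proposition \ref{uniq} and the interior estimates.
\end{proof}

\section{Sharpness of the results}

\subsection{The loss of one derivative}

\begin{proof}[Proof of Theorem \ref{loss}]
We may assume $m<r<m+1$, and we use Slobodeckij norms. By local uniqueness, the perturbations in (a) give solutions that equal $\bar U$ outside a fixed bounded set. We may therefore compute all norms in a fixed strip $\{|z|<Z_0\}$ containing this set.

(a) Suppose that the ratio is bounded for small data. Take data $\bar U+\varepsilon V_0$, where the only nonzero component of $V_0$ is the normal velocity $v_0$ on the side $+$. By Theorem \ref{main}(i), $\varepsilon^{-1}(U-\bar U,\psi)$ has a weak limit $(V,\phi)$ along a sequence $\varepsilon\to0$. It solves the constant coefficient problem with data $V_0$, has bounded support, and satisfies $\|V\|_{H^r}\lesssim\|v_0\|_{H^{m+1}}$.

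Let $\zeta_1$ be a zero of $\Phi$. For large $n$, put $\eta=n$, $\gamma=n^\epsilon$ and $\tau=\gamma+in\zeta_1$, where $0<\epsilon<2(r-m)/5$. Then $|\Delta|\lesssim\gamma n^2$, $\re\bar\omega_\pm\approx\gamma$, and $|\bar\omega_\pm|\approx|\bar\sigma_\pm|\approx n$. With $0\le\varphi\in C_c^\infty(0,1)$, $\varphi\not\equiv0$, choose
\[
v_0=\cos(nz+y\im\bar\omega_+)\,\varphi(\gamma y)\varphi(z),\qquad\text{so that }\|v_0\|_{H^{m+1}}\lesssim n^{m+1}.
\]
Cut off $(V,\phi)$ in $X/2<x<X$ and take the Laplace--Fourier transform at $(\tau,\eta)$. The cutoff produces errors $O(n^{-\infty})$, which we omit. Eliminating the tangential velocity gives
\[
\hat q'=-\bar\rho\bar\sigma\hat\nu+\bar\rho\bar u\hat v_0,\qquad\bar\rho\bar\sigma\hat\nu'=-\bar\omega^2\hat q,\qquad\hat\nu_\pm(0)=\pm\bar\sigma_\pm\hat\phi,\qquad \hat q_+(0)=\hat q_-(0),
\]
with $\hat v_0=0$ on the side $-$. So $\sw=\bar\omega\hat q-\bar\rho\bar\sigma\hat\nu$ satisfies $\sw'=\bar\omega\sw+\bar\omega\bar\rho\bar u\hat v_0$. Therefore $\sw_-=0$ and
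\[
|\sw_+(0)|\approx n\,\Big|\int_0^\infty\ee^{-\bar\omega_+y}\hat v_0\,dy\Big|\gtrsim\frac n\gamma .
\]
The boundary conditions give $\sw_+(0)=\Delta\hat q(0)/(\bar\rho_-\bar\sigma_-^2)$, so $|\hat q(0)|\gtrsim n\gamma^{-2}$. Since $\hat q_-=\ee^{-\bar\omega_-y}\hat q(0)$,
\[
n\gamma^{-5/2}\lesssim\|\hat q_-\|_{L^2(dy)}\lesssim n^{-r}\|V\|_{H^r}\lesssim n^{m+1-r}.
\]
This is false for large $n$.

(b) Fix a small $\varepsilon$. For each large $j$, (a) gives a perturbation of norm $\varepsilon_j\le2^{-j}\varepsilon$ whose solution has norm at least $4^j\varepsilon_j$ in $H^{m+1/j}(\{0<x<1/j\})$. Take $\lfloor(2^{-j}\varepsilon/\varepsilon_j)^2\rfloor$ translates of it in $z$, with all the strips, for all $j$, far apart. The sum of these perturbations is compatible and has $H^{m+1}$ norm at most $\varepsilon$. By local uniqueness, its solution agrees in each strip with the corresponding translate. Its squared norm in $H^{m+1/j}(\{0<x<1/j\})$ is thus at least $4^j\varepsilon^2/2$ for every large $j$, which proves (b).
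\end{proof}

\subsection{Necessity of the stability condition}

\begin{proof}[Proof of Theorem \ref{ill}]
If the velocities are parallel, the interiors of $J_+$ and $J_-$ overlap. Nearby states then have no gap and also violate (S). So we may assume that the velocities are not parallel. By Lemma \ref{lop}(b) and the symmetry of $\Phi$, there is a zero $\zeta_0$ of $\Phi$ that either has $\im\zeta_0<0$, or lies in the gap and has order $j\ge2$. Here $\bt_1=\mathbf e_x$ and $\bt_2=\mathbf e_\theta$. In this proof a prime on a profile denotes $\pd_r$.

(1) \emph{The linearized equations.} Linearize at the jet \eqref{jet} in a thin annulus $|r-1|\le r_0$. Take an initial perturbation $v_0$ of the radial velocity only, supported in $r>1$. Transform with the kernel $\ee^{-in(\zeta x+\theta)}$, where $n$ is a large integer, $\zeta$ is near $\zeta_0$, and $\gamma=-n\im\zeta>0$. Put
\[
\alpha=u\zeta+\frac wr,\qquad k^2=\frac{\alpha^2}{c^2}-\zeta^2-\frac1{r^2},\qquad \mathsf b=\frac{2w}{r^2\alpha}-\frac{w^2}{rc^2},\qquad\varkappa=\frac{2w}r\Big(w'+\frac wr\Big),
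\]
and write the radial velocity as $in\alpha\beta$. The entropy perturbation vanishes. The axial and angular equations give
\[
\hat v_x=-\frac{\zeta\hat q}{\rho\alpha},\qquad\hat v_\theta=-\Big(w'+\frac wr\Big)\beta-\frac{\hat q}{r\rho\alpha}.
\]
Using $\rho'/\rho=w^2/(rc^2)$, the two remaining equations become
\begin{equation}\label{ode}
\hat q'=\rho(n^2\alpha^2-\varkappa)\beta-\mathsf b\hat q+\rho u\hat v_0,\qquad
\beta'=\Big(\mathsf b-\frac1r\Big)\beta-\frac{k^2}{\rho\alpha^2}\hat q .
\end{equation}
At $r=1$ we have $\beta_\pm=\hat\phi$ and $[\hat q+p'\beta]=0$, where $[\cdot]$ is the outer value minus the inner one.

For any function $Q$, $\sw=\hat q-Q\beta$ satisfies
\begin{equation}\label{wode}
\sw'=\Big(\frac{k^2Q}{\rho\alpha^2}-\mathsf b\Big)\sw+\rho u\hat v_0+\Big(\rho(n^2\alpha^2-\varkappa)-Q'-\Big(2\mathsf b-\frac1r\Big)Q+\frac{k^2Q^2}{\rho\alpha^2}\Big)\beta .
\end{equation}
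Near $(r,\zeta)=(1,\zeta_0)$, $k$ and $\alpha$ do not vanish. So for any $M$ there is a finite sum $Q=nQ_0+Q_1+n^{-1}Q_2+\cdots$, holomorphic in $\zeta$, for which the coefficient of $\beta$ is $O(n^{-M})$. On the side $\pm$ we take
\[
Q_0=\pm\frac{i\rho\alpha^2}k,\qquad Q_1=\frac{\rho\alpha^2}{2k^2}\Big(\frac{Q_0'}{Q_0}+2\mathsf b-\frac1r\Big).
\]
The coefficient of $\sw$ in \eqref{wode} is then $\pm ink+O(1)$, and $\re(ink)\gtrsim\gamma$. At $r=1$,
\begin{equation}\label{disp}
[\sw]=-[Q+p']\hat\phi,\qquad[Q+p']=in\Phi(\zeta)+\Xi(\zeta)+O(n^{-1}),\qquad\Xi=[Q_1+p'] .
\end{equation}

(2) \emph{Choice of the jet.} Let $\zeta_0$ be real. Then $\Xi(\zeta_0)$ is real, and we arrange that it is nonzero. Up to a factor $\pm i$,
\[
Q_0=K(\zeta^2+r^{-2})^{1/2}G(a),\qquad a=\frac{|\alpha|}{c\,(\zeta^2+r^{-2})^{1/2}},
\]
and the derivative of $G$ vanishes only at $a=\sqrt2$. If $a\ne\sqrt2$ on one side, then $\Xi(\zeta_0)$ is a nonconstant affine function of $w'(1)$ on that side, and we choose $w'(1)$ accordingly.

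If $a_+=a_-=\sqrt2$, then $K_+=K_-$. Every change of the velocities and of $\zeta_0$ that keeps $a_\pm=\sqrt2$ preserves the multiple zero. After a small rotation of the velocities we may assume $\zeta_0\ne0$. At $r=1$ we have $\rho\alpha^2/(2k^2)=K$, and
\[
Q_1+p'=(\pd_pK-1)\rho w^2+\frac{4Kw}\alpha+(\text{terms depending only on }K\text{ and }\zeta_0).
\]
Vary $w_+$, and adjust $u_+$ so that $\alpha_+$ stays fixed. Then $\Xi(\zeta_0)$ is a nonconstant polynomial in $w_+$. An arbitrarily small change makes it nonzero.

Now put $\zeta=\zeta_0+n^{-1/j}\tilde\zeta$. By \eqref{disp}, $[Q+p']$ converges locally uniformly to $ic_j\tilde\zeta^j+\Xi(\zeta_0)$, with $c_j$ real and nonzero. This polynomial has no real root, and its roots sum to zero, so one of them has negative imaginary part. By Hurwitz's theorem, $[Q+p']$ has a zero $\zeta_n\to\zeta_0$ with $\gamma\gtrsim n^{1-1/j}\ge n^{1/2}$. If $\im\zeta_0<0$, the same theorem applied to $n^{-1}[Q+p']$ gives such a zero for any choice of the jet. We take $\zeta=\zeta_n$ from now on.

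(3) \emph{The nonlinear problem.} Suppose that the assertion in the theorem holds, and denote its Sobolev index by $k_0$. Perturb the radial velocity by
\[
v_0=n^{-L}\cos(n\theta)\,\varphi(n(r-1)),
\]
where $\varphi\ge0$ is nonzero and supported in a short interval $(0,c_0)$. These data are compatible, and $\mathsf d=\mathsf d(U,U')\lesssim n^{-(L-k_0)\vartheta}$.

Extend each side of the jet across $r=1$ as a solution, and let $V$ be the value of $U-U'$ at $(x,r+\phi,\theta)$. Then $\|V\|_{H^1}\lesssim\mathsf d$. The pair $(V,\phi)$ satisfies the linearized equations and boundary conditions up to quadratic terms, which are $O(\mathsf d^2)$ in $L^1$. The entropy is still constant on each side.

Cut off in $X/2<x<X$, transform, and integrate \eqref{wode} from $r=1\pm r_0$ to $r=1$. The contributions of the cutoff and of $r=1\pm r_0$ are $O(n^{C_0}\ee^{-c\sqrt n})$, with $C_0$ an absolute constant. Put $\mathcal E=n^{C_0}(\mathsf d^2+n^{-M}+\ee^{-c\sqrt n})$. We obtain
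\[
|\sw_-(1)|\lesssim\mathcal E,\qquad|\sw_+(1)|\ge c\,n^{-L-1}-C\mathcal E,
\]
since for small $c_0$ the integrating factor is close to $1$ on the support of $v_0$. As $[Q+p']=0$, \eqref{disp} gives $|[\sw]|\lesssim\mathcal E$. Hence
\[
n^{-L-1}\lesssim n^{C_0}\big(n^{-2\vartheta(L-k_0)}+n^{-M}+\ee^{-c\sqrt n}\big).
\]
Since $2\vartheta>1$, this is false if we choose first $L$, then $M$, and then $n$ large.
\end{proof}

\end{document}
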